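\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\est}{\mathrm{est}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\varepsilon}

\title{Hypergraph Secretary without the Linear Loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Now that the matroid secretary conjecture has been proved, a basic remaining question is how the competitive ratio grows with the number of matroid constraints. The standard test case is the intersection of $q$ partition matroids, that is, matching in a hypergraph with edges of size $q$. All published algorithms for this problem lose a factor linear in $q$, even for unit weights and even for weights drawn from known distributions. We show that the linear loss is unnecessary. We give an $O(q\log\log q/\log q)$-competitive secretary algorithm for arbitrary weights, and an $O(q/\log q)$-competitive algorithm for weights in $\{0,1\}$. The algorithms know nothing in advance except $q$ and the number of edges, and the guarantees do not depend on the size of the hypergraph. A known lower bound of $q^{1-o(1)}$ shows that no polynomial improvement is possible.
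\end{abstract}

\section{Introduction}

In the matroid secretary problem of Babaioff, Immorlica and Kleinberg~\cite{BIK}, weighted elements arrive in random order, and an algorithm builds an independent set by irrevocable decisions. D\"utting, Paes Leme, P\'al and Patel~\cite{DPPP} studied what is possible when the constraint is discovered only through the elements that have arrived. They obtained ratio $36$ for graphic matroids. The general case was settled soon afterwards: Singla~\cite{Singla} obtained ratio $4$ for every unknown matroid, and Huang~\cite{Huang} obtained the optimal ratio $e$ (see also~\cite{Abdi}). So one matroid constraint costs nothing beyond the classical secretary problem.

The cost of several constraints is not understood, even when each is a partition matroid. An element is then an edge of a hypergraph with at most $q$ vertices, and the feasible sets are the matchings. Equivalently, single-minded buyers each want a bundle of at most $q$ items. Korula and P\'al~\cite{KP} gave ratio $O(q^2)$ for this problem. Kesselheim, Radke, T\"onnis and V\"ocking~\cite{KRTV} improved it to $O(q)$, and later work improved the leading constant~\cite{EFGT,MSV}. For unit weights, greedy has ratio $q$, and only a lower-order improvement in random order was known~\cite{GS}. For weights drawn from known independent distributions, the published guarantees are again linear in $q$~\cite{KW,CCFPW,MNV}.

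Lower bounds have been approaching these guarantees. The instance of Kleinberg and Weinberg~\cite{KW} gives $\Omega(\sqrt q)$, and Saxena, Velusamy and Weinberg~\cite{SVW} improved this slightly. Fotakis, Platanos and Tolias~\cite{FPT} recently proved $\Omega(q/\log q)$ for known distributions in adversarial order, and $q^{1-o(1)}$ for i.i.d.\ Bernoulli weights. The second bound comes from a more economical representation of the Kleinberg--Weinberg instance. That instance is hard in every order, so the bound also applies to the secretary problem.

\paragraph{The Linear Barrier.}
There are good reasons to expect the answer $\Theta(q)$. The matching LP has integrality gap about $q$~\cite{CL}, so no analysis against that LP can do better. If unit-weight edges arrive in adversarial order, every online algorithm loses $\Omega(q)$~\cite{TU}. Even offline, a polynomial-time $o(q)$-approximation would imply $\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{LST}. A sublinear secretary algorithm must therefore exploit the existence of a good \emph{integral} matching, although it sees only part of the hypergraph and cannot tell which part of that matching is still to come.

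\subsection{Our Results and Techniques}

\begin{theorem}\label{thm:main}
There is a randomized $O(q\log\log q/\log q)$-competitive algorithm for the secretary problem on unknown hypergraphs with edges of size at most $q$. If all weights lie in $\{0,1\}$, there is an $O(q/\log q)$-competitive algorithm.
\end{theorem}

Together with~\cite{FPT}, this shows that the optimal ratio is $o(q)$ but is not $O(q^{1-\delta})$ for any $\delta>0$. Conditioning on the weights gives the same guarantees for the prophet secretary problem, without using the distributions. The algorithms do not run in polynomial time, which by~\cite{LST} is unavoidable unless $\mathrm{NP}\subseteq\mathrm{BPP}$. The proof is self-contained, and we make no attempt to optimize constants.

The proof rests on a dichotomy, which we describe for unit weights. Suppose the optimum has $s$ edges, and put $m\approx s(\log q)/q$. Either a sample exhibits enough redundancy to let us collect $\Omega(m)$ future edges, or it defines a family of matchings that nearly contains the optimum and has little entropy.

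\paragraph{Dealing with Redundant Edges.}
We call a set of vertices \emph{rich} if a random region containing it almost surely contains a great many small matchings of the sample. Disjoint rich sets can be given disjoint random regions, and edges can then be collected in each region separately. Because the regions are random, what the sample says about them remains true for the future edges.

\paragraph{Dealing with Scarce Edges.}
If there are few disjoint rich sets, then deleting $m$ edges of the optimum leaves a matching with no rich part. We prove that only $e^{O(qm)}$ matchings of size at most $m$ have this property, however large the hypergraph is. We then sample such a matching $W$ with probability proportional to $q^{|W|/10}$. The optimum has weight $e^{\Omega(s\log q)}$ in this distribution, which outweighs $e^{O(qm)}$, so $W$ is large. Balancing these two exponents gives the factor $\log q$. For general weights, we use a version of this sampling in which each weight class has its own temperature.

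\paragraph{From Samples to Online Decisions.}
Both procedures output a matching inside a sample, and both are \emph{stable}: deleting an output edge from the sample leaves the rest of the output at least as likely. A reversible Markov chain turns stable procedures into an online algorithm. The same chain protects heavy edges from arbitrarily many lighter weight classes.

\paragraph{Related Techniques.}
Several ingredients have earlier sources. Counting through random regions is the probabilistic argument for set-pair inequalities of Bollob\'as type~\cite{Bol}, also used in color-coding~\cite{AYZ}. A set-pair bound already limits the number of groups in the Kleinberg--Weinberg instance~\cite{AA}. Exponential weighting of solutions appears in Rubinstein's algorithms for downward-closed constraints~\cite{Rub} and in differential privacy~\cite{MT}. Our vertex prices follow Garg and K\"onemann~\cite{GK}. The chain uses the Metropolis rule, and the idea of treating arrivals as updates to a random state is close to Singla's algorithm~\cite{Singla} and to stationary contention resolution~\cite{ANN}.

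\section{Hypergraph Preliminaries}

\paragraph{The Model.}
There are $n$ edges, each a nonempty set of at most $q$ vertices. Parallel edges are allowed. The edges have fixed nonnegative weights and arrive in uniformly random order, revealing their vertices and weights. The algorithm knows only $n$ and $q$, and must irrevocably accept a matching. We write $V(S)$ for the set of vertices covered by $S$.

This includes the intersection of $q$ unknown partition matroids of capacity one, as in~\cite{SVW}. The vertices are the parts, and independence queries on pairs of arrived elements reveal them.

We assume that $q$ is sufficiently large. For smaller $q$, we run the algorithm with a larger constant in place of $q$. Put
\[
B=\lceil\log_2 q\rceil,\quad D=\lceil 3\log_2 B\rceil,\quad
\eps=\frac{\ln q}{100q},\quad \Lambda=B^3,\quad
R=\lceil\Lambda/\eps\rceil,\quad \rho=q^{-2}.
\]

\paragraph{Classes and Blocks.}
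Discard edges of weight zero and round the other weights down to powers of two. Choose $z$ uniformly from $\{0,\dots,2BD-1\}$. For $b\in\mathbb Z$ and $1\le c\le B$, \emph{class $c$ of block $b$} consists of the edges of weight $2^{z-D(2Bb+c)}$. All other edges are discarded. Let $\Opt_b$ be the maximum rounded weight of a matching in block $b$. Each edge is kept with probability $1/(2D)$, so
\begin{equation}\label{eq:blocks}
\E_z\sum_b\Opt_b\ \ge\ \Opt/(4D),
\end{equation}
where $\Opt$ is the original optimum. From now on $z$ is fixed and $w$ denotes rounded weight.

Within a block we write $E_1,\dots,E_B$ for the classes and $w_1>\dots>w_B$ for their weights. Thus $w_c/w_{c+1}=2^D\ge B^3$. Weights in consecutive blocks differ by a factor of at least $q^3$.

\paragraph{Samples.}
Knowing $n$, the algorithm can simulate independent uniform arrival times in $[0,1]$. It rejects all edges arriving before time $1/2$ and labels them at random. It does so in such a way that every edge independently receives at most one of the following labels:
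\begin{itemize}[nosep]
\item $O$ and $X^0$, with probability $1/8$ each;
\item $X$ and $X'$, with probability $p$ each, where $p\in\{\rho,1/(8B)\}$ is specified later;
\item for each $0\le u\le B$ and $1\le t\le R$, the labels $Y_*^{u,t}$ and $X^{u,t}$ with probability $\rho$ each, and $Y_j^{u,t}$ with probability $\rho2^{-j}$ for every $j\ge0$.
\end{itemize}
The labels in the last item have total probability $4\rho(B+1)R=o(1)$, so the overall total is below $1/2$. We identify a label with the set of edges that carry it. All labels except $X$ are called \emph{static}.

\paragraph{Rules and Schemes.}
A \emph{rule} $\mu$ assigns to each set $I$ of edges a distribution $\mu(\cdot\mid I)$ on matchings contained in $I$. It is \emph{stable} if
\[
\mu(T\mid I)\le q^{-1/2}\,\mu(T-e\mid I-e)\qquad\text{for all }e\in T\subseteq I.
\]
A \emph{scheme} for a block uses the static labels of that block and private coins to compute rules $\mu_1,\dots,\mu_B$ and a vertex set $Q$, called its \emph{claim}. Its \emph{candidates} are the sets $T_c\sim\mu_c(\cdot\mid X\cap E_c)$, drawn independently given the rules and $X$. Its \emph{value} is $\sum_c w_c\E|T_c|$.

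\begin{definition}[Admissible scheme]\label{def:adm}
A scheme for block $b$ is \emph{admissible} if:
\begin{enumerate}[label=\textup{(A\arabic*)},nosep]
\item its rules are always stable;
\item $\sum_c\Pr[v\in V(T_c)]\le20\eps\Pr[v\in Q]$ for every vertex $v$, and always $|Q|\le q^2\Opt_b/w_B$;
\item $\Pr[v\in V(T_c)\mid T_{c'}]\le20B\eps$ for every vertex $v$ and all $c'<c$.
\end{enumerate}
\end{definition}

We construct three admissible schemes whose values add up to $\Omega(\eps\Opt_b)$. Section~\ref{sec:together} implements admissible schemes online.

\paragraph{Gibbs Rules.}
All families of matchings below contain $\emptyset$ and are closed under taking subsets. For such a family $\cF$ and a set $I$ of edges, let
\[
Z_\lambda(\cF;I)=\sum_{S\in\cF,\ S\subseteq I}\lambda^{|S|}.
\]
The \emph{Gibbs rule} for $\cF$ outputs $S\in\cF$, $S\subseteq I$, with probability $q^{-|S|}/Z_{1/q}(\cF;I)$. It is stable because $Z_{1/q}(\cF;I)\ge Z_{1/q}(\cF;I-e)$. The following lemma is our only tool for comparing different samples.

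\begin{lemma}\label{lem:sample}
Let $\lambda\le1/q$, and let $Y$ contain each edge of a finite set $H$ independently with probability at least $\tau>0$. For every $x>0$,
\[
\Pr\big[\ln Z_\lambda(\cF;Y)<\ln Z_{\lambda\tau^2}(\cF;H)-x\big]\le e^{-qx/2}.
\]
\end{lemma}
\begin{proof}
By monotonicity, assume that the probability is exactly $\tau$. Delete each edge of $H$ at an independent exponential time of mean one, and let $H(t)$ be the set remaining at time $t$. For $0\le t\le\ln(1/\tau)$, put $\lambda(t)=\lambda\tau^2e^{2t}$ and $Z(t)=Z_{\lambda(t)}(\cF;H(t))$.

Let $r_e$ be the fraction of $Z(t)$ contributed by sets containing $e$. Closure under subsets gives $r_e\le\lambda(t)\le1/q$. Deleting $e$ multiplies $Z(t)$ by $1-r_e$. Between deletions, $\ln Z(t)$ grows at rate $2\sum_e r_e$. With $k=q/2$, we obtain
\[
\frac{d}{dt}\E\big[Z(t)^{-k}\big]
=\E\Big[Z(t)^{-k}\sum_{e\in H(t)}\big((1-r_e)^{-k}-1-2kr_e\big)\Big]\le0,
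\]
since $kr_e\le1/2$ implies $(1-r_e)^{-k}\le(1-kr_e)^{-1}\le1+2kr_e$. Apply Markov's inequality at $t=\ln(1/\tau)$.
\end{proof}

\section{Redundancy and Edge Decomposition}\label{sec:decomp}

This section does not involve weights. Fix a finite set $H$ of edges, which the algorithm can recognize when they arrive. Each edge of $H$ independently receives at most one of the labels $Y_0,Y_1,\dots,Y_*,X$. It receives $Y_j$ with probability at least $\rho2^{-j}$, and each of $Y_*$ and $X$ with probability at least $\rho$. Put
\[
H_j=H\setminus\bigcup_{j'>j}Y_{j'},\qquad H_*=H\setminus\bigcup_{j\ge0}Y_j.
\]
For a vertex set $A$, let $I[A]$ be the set of edges of $I$ contained in $A$.

\subsection{Rich Sets and Regular Matchings}

Fix $m=2^J$ with $J\ge0$. For $0\le j\le J+1$, put
\[
g_j=m2^{-j},\qquad a_j=qg_j(j+4),\qquad\text{so that}\quad a_{j+1}\le\tfrac58a_j.
\]
Let $\nu_j$ be the law of a \emph{region} $A$ that contains each vertex independently with probability $2^{-j-1}$.

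\begin{definition}[Rich and regular]\label{def:rich}
Let $\cR_{J+1}$ be the family of all matchings in $H$. For $j=J,\dots,0$, define the following in turn.
\begin{itemize}[nosep]
\item $\cF_j=\{S\in\cR_{j+1}:|S|\le g_j\}$.
\item A region $A$ is \emph{$j$-good} if $\ln Z_{q^{-5}}(\cF_j;Y_j[A])\ge12a_j$.
\item A vertex set $P$ with $|P|\le qg_j$ is \emph{$j$-rich} if $\nu_j(A\text{ is not $j$-good}\mid P\subseteq A)\le e^{-3qg_j}$.
\item $\cR_j$ consists of those $S\in\cR_{j+1}$ that have no subset $G$ with $g_j/2<|G|\le g_j$ and $V(G)$ $j$-rich.
\end{itemize}
The family of \emph{regular} matchings is $\cR(m)=\cR_0$. We also let $\cR(0)$ be the family of all matchings in $H$.
\end{definition}

An \emph{$m$-packing} is a list of pairwise disjoint vertex sets $P_1,\dots,P_r$, possibly empty, such that $P_i$ is $j_i$-rich and $m\le\sum_i g_{j_i}\le2m$. The richness of $P$ depends only on $P\cap V(Y_j)$, subject to the size bound. Hence the samples suffice to find a packing if one exists, and to decide whether any given matching is regular.

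A packing defines a \emph{packing rule}, as follows. Start with $A_i=P_i$. Each vertex outside $\bigcup_iP_i$ independently joins at most one region, choosing $A_i$ with probability $g_{j_i}/(2m)$. These coins are tossed once; for an unseen vertex they can be revealed when it appears. On input $I$, the rule applies the Gibbs rule for $\cF_{j_i}$ to $I[A_i]$, independently for each $i$, and returns the union. The regions are disjoint, so the output is a matching and the rule is stable.

\subsection{Algorithm Description}

\begin{algorithm}[H]
\caption{Exploring a set of edges}\label{alg:explore}
\begin{algorithmic}[1]
\For{$m=0,1,2,4,8,\dots$}
\State Say that $m$ passes test (P) if $m\ge1$ and an $m$-packing exists.
\State Say that $m$ passes test (G) if $\ln Z_{q^{-5}}(\cR(m);Y_*)\ge70qm+2$.
\State If $m$ passes neither test, leave the loop.
\EndFor
\State If $m=0$, let $\mu$ always output $\emptyset$.
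\State Otherwise, let $m^-$ be the value preceding $m$. If $m^-$ passed (G), let $\mu$ be the Gibbs rule for $\cR(m^-)$. If not, let $\mu$ be the packing rule of an $m^-$-packing.
\State \Return $m$, the family $\cR=\cR(m)$, and the stable rule $\mu$.
\end{algorithmic}
\end{algorithm}

The loop terminates: the samples are finite, and all the thresholds tend to infinity with $m$, uniformly in $j$.

\begin{lemma}\label{lem:explore}
The output of Algorithm~\ref{alg:explore} has the following properties.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item Every matching in $H$ becomes a member of $\cR$ after deleting at most $m$ edges.
\end{enumerate}
Moreover, with probability at least $1-e^{-q/3}$ over the labels:
\begin{enumerate}[label=\textup{(\roman*)},nosep,start=2]
\item $\ln Z_{q^{-9}}(\cR;H_*)\le71qm+3$;
\item $T\sim\mu(\cdot\mid X)$ has expected size at least $m/8$, where the expectation is over the algorithm's coins.
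\end{enumerate}
\end{lemma}

\subsection{Bounding the Number of Regular Matchings}

For a given $m\ge1$, call a region $A$ \emph{$j$-misleading} in either of the following cases:
\begin{itemize}[nosep]
\item $A$ is not $j$-good, but $\ln Z_{q^{-9}4^{-j}}(\cF_j;H_j[A])>13a_j$;
\item $A$ is $j$-good, but $\ln Z_{1/q}(\cF_j;X[A])<11a_j$.
\end{itemize}
Call the labels \emph{typical} if the following hold for every $m\in\{0,1,2,4,\dots\}$.
\begin{enumerate}[label=(T\arabic*),nosep]
\item If $m\ge1$, then $\nu_j(A\text{ is $j$-misleading})\le e^{-2a_j}$ for every $0\le j\le J$.
\item If $m$ fails (G), then $\ln Z_{q^{-9}}(\cR(m);H_*)\le71qm+3$. If $m$ passes (G), then $\ln Z_{1/q}(\cR(m);X)\ge69qm+1$.
\end{enumerate}

\begin{lemma}\label{lem:typical}
The labels are typical with probability at least $1-e^{-q/3}$.
\end{lemma}
\begin{proof}
Fix $m$ and $j$, and condition on the sets $Y_{j'}$ with $j'>j$. This fixes $\cF_j$ and $H_j$. Each of $Y_j$ and $X$ is still an independent-edge sample of $H_j$, of density at least $\rho2^{-j}$ and $\rho$ respectively.

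Fix $A$. By Lemma~\ref{lem:sample} with $\lambda=q^{-5}$, the first kind of misleading has probability at most $e^{-qa_j/2}$. If $A$ is good, then $\ln Z_{q^{-5}}(\cF_j;H_j[A])\ge12a_j$. So the lemma with $\lambda=1/q$ gives the same bound for the second kind. Averaging over $A$ and using Markov's inequality, (T1) fails for this pair $(m,j)$ with probability at most $2e^{-(q/2-2)a_j}$.

Similarly, condition on all the $Y_j$ and apply the lemma twice on $H_*$, with $x=qm+1$. This shows that (T2) fails for a given $m$ with probability at most $2e^{-q(qm+1)/2}$. Finally, $(m,j)$ is determined by $(g_j,j)$, and $a_j=qg_j(j+4)$. So the failure probabilities sum to at most $e^{-q/3}$.
\end{proof}

\begin{lemma}\label{lem:count}
Suppose the labels are typical and $m\ge1$. Let $N_j$ be the number of members of $\cR_j$ that lie in $H_j$ and have size at most $g_j$. Then $N_j\le e^{16a_j}$ for $0\le j\le J+1$.
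\end{lemma}
\begin{proof}
We use downward induction, starting from $N_{J+1}=1$. The sets of size at most $g_j/2$ number at most $N_{j+1}\le e^{10a_j}$.

Let $G$ be one of the other sets counted by $N_j$. Then $G\in\cF_j$, and $V(G)$ is not $j$-rich. Therefore
\[
\nu_j\big(V(G)\subseteq A,\ A\text{ is not $j$-good}\big)
\ge2^{-(j+1)qg_j}e^{-3qg_j}\ge e^{-a_j}.
\]
By (T1), the regions that contain $V(G)$ and are neither good nor misleading have measure at least $e^{-a_j}/2$. Each such region contains at most
\[
e^{13a_j}(q^94^j)^{g_j}\le e^{14a_j}
\]
members of $\cF_j$ that lie in $H_j$. Double counting bounds the number of sets $G$ by $2e^{15a_j}$. Hence $N_j\le e^{10a_j}+2e^{15a_j}\le e^{16a_j}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:explore}]
Property (i) is trivial for $m=0$. For $m\ge1$, take a matching in $H$. As long as it is not regular, delete a subset $G$ as in Definition~\ref{def:rich} and charge $g_j\ge|G|$. The sets $V(G)$ are disjoint and rich, and each charge is at most $m$. If the total charge ever reached $m$, these sets would form an $m$-packing. Since $m$ fails (P), fewer than $m$ edges are deleted.

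Now suppose the labels are typical. Property (ii) follows from (T2). For (iii) we may assume $m\ge1$.

Suppose first that $m^-$ passed (G). At most $e^{64qm^-}$ members of $\cR(m^-)$ in $X$ have size at most $m^-$. This follows from Lemma~\ref{lem:count} with $j=0$, and is trivial if $m^-=0$. By (T2), the Gibbs rule returns at least $m^-+1\ge m/2$ edges with probability at least $1-1/e$. This proves (iii) in this case.

Otherwise $\mu$ comes from an $m^-$-packing, and $m^-=m/2$. Use the notation of Definition~\ref{def:rich} for $m^-$. Fix $i$ and put $j=j_i$. The law of $A_i$ is $\nu_j$ conditioned on containing $P_i$ and avoiding the other sets of the packing. Those sets have at most $2qm^-$ vertices, so avoiding them has probability at least
\[
\big(1-g_j/(2m^-)\big)^{2qm^-}\ge e^{-2qg_j}.
\]
By richness, $A_i$ fails to be good with probability at most $e^{-qg_j}$. The whole conditioning event has probability at least $e^{-a_j}$. So, by (T1), $A_i$ is misleading with probability at most $e^{-a_j}$, regardless of how the packing was chosen.

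If $A_i$ is good and not misleading, then $Z_{1/q}(\cF_j;X[A_i])\ge e^{11a_j}$. Sets of size at most $g_j/2$ contribute at most $N_{j+1}\le e^{10a_j}$ to this sum. Thus region $A_i$ yields at least $g_j/4$ edges in expectation. Summing over $i$ gives $\E|T|\ge m^-/4=m/8$.
\end{proof}

\section{Dealing with Redundant Edges}\label{sec:redundant}

Fix a block $b$. The rule of Algorithm~\ref{alg:explore} may use the same vertices in every run, which would violate (A2). We spread its output by repeating the exploration under increasing vertex prices.

\subsection{Algorithm Description}

Let $\est\le\Opt_b$ be the maximum weight of a matching among the block's edges labelled $O$. For each $u\in\{0,\dots,B\}$ we run a copy of Algorithm~\ref{alg:prices}. It uses only samples and accepts no edges. We call a round \emph{live} if it is executed. Rounds that are not live have empty outputs, and rules that always output $\emptyset$.

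\begin{algorithm}[H]
\caption{Exploration with vertex prices, copy $u$}\label{alg:prices}
\begin{algorithmic}[1]
\For{$t=1,\dots,R$}
\State Stop if the outputs of the earlier rounds have total weight at least $\Lambda\cdot\est$.
\State Let $n_v$ count the edges containing $v$ in those outputs. Put $y_v=(1+1/B)^{n_v}$ and
\[
\Phi_t=16q\cdot\est/w_B+\textstyle\sum_v(y_v-1).
\]
\For{$c=1,\dots,B$}
\State Call $e\in E_c$ \emph{cheap} if $\sum_{v\in e}y_v\le4w_c\Phi_t/\est$.
\State Let $H$ consist of the cheap edges not labelled $O$ or by an earlier round of this copy.
\State Run Algorithm~\ref{alg:explore} on $H$ with the labels $Y_j^{u,t},Y_*^{u,t}$, obtaining $m_c^{u,t},\cR_c^{u,t},\mu_c^{u,t}$.
\State Output $T_c^{u,t}\sim\mu_c^{u,t}(\cdot\mid X^{u,t}\cap E_c)$.
\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

Conditioned on $O$ and on the earlier rounds of the copy, each call satisfies the assumptions of Section~\ref{sec:decomp}, with $X^{u,t}$ in the role of $X$.

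\paragraph{Scheme 1.}
Set $p=\rho$. Each class $c$ independently draws a uniform round $t_c$ and uses the rule $\mu_c^{c,t_c}$ from copy $c$. The claim $Q$ is the set of vertices covered by the outputs of copy $0$.

\subsection{Bounding the Vertex Loads}

\begin{lemma}\label{lem:load}
In each copy, every vertex lies in at most $20\Lambda$ output edges.
\end{lemma}
\begin{proof}
One round increases $n_v$ by some $d\le B$, and $(1+1/B)^d-1\le2d/B$. All output edges are cheap. So a round whose outputs have total weight $x$ multiplies $\Phi_t$ by at most $1+8x/(B\cdot\est)$. Hence $\Phi_t\le\Phi_1e^{8\Lambda/B}$ in every live round.

At the start of the last round that uses $v$, cheapness gives
\[
(1+1/B)^{n_v}\le4w_1\Phi_t/\est\le64q\,2^{DB}e^{8\Lambda/B}.
\]
Since $\ln(1+1/B)\ge1/(2B)$, the final count is at most $16\Lambda+2B\ln(64q2^{DB})+B\le20\Lambda$.
\end{proof}

\begin{lemma}\label{lem:s1}
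Scheme 1 is admissible, and its value is $\val_1=\frac1R\sum_{t,c}w_c\E|T_c^{0,t}|$.
\end{lemma}
\begin{proof}
Property (A1) was shown above. The labels $X$ and $X^{c,t}$ have the same probability, and neither is used to compute $\mu_c^{c,t}$. Given $t_c=t$, the candidate set $T_c$ therefore has the law of $T_c^{c,t}$, which is also the law of $T_c^{0,t}$. This gives the formula for the value. By Lemma~\ref{lem:load}, it also gives
\[
\sum_c\Pr[v\in V(T_c)]=\frac1R\,\E\sum_{t,c}\mathbf 1[v\in V(T_c^{0,t})]
\le\frac{20\Lambda}{R}\Pr[v\in Q]\le20\eps\Pr[v\in Q].
\]
The outputs of copy $0$ weigh at most $\Lambda\cdot\est+B\,\Opt_b\le2\Lambda\Opt_b$. Hence $|Q|\le2q\Lambda\Opt_b/w_B$, which completes (A2).

The set $T_{c'}$ depends only on $O$, on copy $c'$, on $X\cap E_{c'}$ and on its own coins. Exchanging the labels $X$ and $X^{c,t}$ on $E_c$ changes none of these. Thus $T_c$ and $T_c^{c,t_c}$ have the same law even conditioned on $T_{c'}$. Lemma~\ref{lem:load} holds for every outcome, so $\Pr[v\in V(T_c)\mid T_{c'}]\le20\Lambda/R$. This proves (A3).
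\end{proof}

\section{Dealing with Scarce Edges}\label{sec:scarce}

When Algorithm~\ref{alg:explore} returns small values of $m$, the regular families have little entropy. We use them to sample a heavy matching that spans all classes of the block. Exponential weighting by total weight would not be stable for the heavier classes, so each class gets its own temperature.

\subsection{Constructing a Stable Matching}

Put $\beta=(\ln q)/10$. Take families $\cR_c$ of matchings in $E_c$, and an input set $I$ of edges. For a vertex set $U$, define $F_{B+1}^I(U)=0$ and, for $c=B,\dots,1$,
\begin{equation}\label{eq:cascade}
F_c^I(U)=\frac{w_c}{\beta}\ln
\sum_{\substack{W\in\cR_c,\ W\subseteq I\\ V(W)\cap U=\emptyset}}
\exp\Big(\beta|W|+\frac{\beta}{w_c}F_{c+1}^I(U\cup V(W))\Big).
\end{equation}
The \emph{cascade} on $I$ draws $W_1,\dots,W_B$ in this order. It chooses $W_c$ with probability proportional to its term in~\eqref{eq:cascade}, where $U=V(W_1\cup\dots\cup W_{c-1})$. The result $W=\bigcup_cW_c$ is a matching.

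\begin{lemma}\label{lem:cascade}
The cascade has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item If $e\in W_c$, then $\Pr_I[W_1,\dots,W_c]\le q^{1/5}\Pr_{I-e}[W_1,\dots,W_{c-1},W_c-e]$.
\item If $M\subseteq I$ is a matching in the block and $M\cap E_c\in\cR_c$ for all $c$, then
\[
w(M)\le91\,\E w(W)+\frac{10}{\ln q}\sum_cw_c\ln Z_{q^{-9}}(\cR_c;I).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By induction, $F_c^I(U)$ is nondecreasing in $I$ and nonincreasing in $U$.

For (a), note that $F_{c+1}^I=F_{c+1}^{I-e}$. A term of~\eqref{eq:cascade} with $e\in W$ is at most $e^\beta$ times the term for $W-e$. Hence
\[
F_c^{I-e}\le F_c^I\le F_c^{I-e}+(w_c/\beta)\ln(1+e^\beta)\le F_c^{I-e}+2w_c.
\]
By~\eqref{eq:cascade}, the bounds $F_{c'}^{I-e}\le F_{c'}^I\le F_{c'}^{I-e}+2w_c$ then hold for every $c'\le c$.

Now compare the two probabilities step by step. Each normalizing sum is at least as large for $I$ as for $I-e$. So step $c$ contributes a ratio of at most $e^\beta$, and step $c'<c$ contributes at most $e^{2\beta w_c/w_{c'}}$. Since $\sum_{c'<c}w_c/w_{c'}\le1/2$, the product is at most $e^{2\beta}=q^{1/5}$.

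For (b), keeping only the terms given by $M$ shows that $F_1^I(\emptyset)\ge w(M)$. Let $\mathsf H$ denote entropy in natural units. Taking the expected logarithm of the probability of each step and telescoping gives
\[
F_1^I(\emptyset)=\sum_cw_c\Big(\E|W_c|+\tfrac1\beta\mathsf H(W_c\mid W_1,\dots,W_{c-1})\Big).
\]
Nonnegativity of relative entropy, against the distribution proportional to $q^{-9|W|}$, gives
\[
\mathsf H(W_c\mid W_1,\dots,W_{c-1})\le\ln Z_{q^{-9}}(\cR_c;I)+9\ln q\cdot\E|W_c|.
\]
Substituting $\beta=(\ln q)/10$ proves (b).
\end{proof}

\paragraph{Scheme 2.}
Set $p=1/(8B)$ and $\gamma=(B+1)\eps$. Draw one uniform round $t$ of copy $0$, and use the families $\cR_c=\cR_c^{0,t}$. If the round is not live, use $\cR_c=\{\emptyset\}$. The rule for class $c$ runs its own cascade on
\[
I_c=X^0\cup(X\cap E_c)\cup(X'\setminus E_c).
\]
It then keeps each edge of $W_c\cap X$ independently with probability $\gamma$. The claim is $Q=V(W')$, where $W'$ is the result of a further cascade on $X^0\cup X'$.

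\paragraph{Scheme 3.}
This scheme handles blocks dominated by one edge. It is Scheme 2 with the cascade replaced by a simpler procedure: return a uniformly random heaviest edge of the block in the input, if there is one.

\begin{lemma}\label{lem:s23}
Schemes 2 and 3 are admissible. The value of each is $\eps\,\E w(W')$, with $W'$ as defined for that scheme.
\end{lemma}
\begin{proof}
For (A1) in Scheme 2, let $e\in T$. Map each outcome $(W_1,\dots,W_c)$ that can produce $T$ to $(W_1,\dots,W_c-e)$. This map is injective. The probability of thinning $W_c\cap X$ to $T$ is $\gamma$ times the probability of thinning $(W_c-e)\cap X$ to $T-e$. By Lemma~\ref{lem:cascade}(a), the stability ratio is at most $\gamma q^{1/5}\le q^{-1/2}$.

In Scheme 3, a nonempty output is a single edge and has probability at most $\gamma$. The empty output has probability at least $1-\gamma$ on every input. So (A1) holds here too.

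Jointly with $O$ and copy $0$, the input $I_c$ has the same law as $X^0\cup X'$. Given these data and $I_c$, each edge of $I_c\cap E_c$ lies in $X$ with probability $p/(p+1/8)=1/(B+1)$, independently of $W_c$. Consequently
\[
\Pr[e\in T_c]=\eps\Pr[e\in W']\qquad\text{for every }e\in E_c.
\]
This gives the value. Since $W'$ is a matching, it also gives $\sum_c\Pr[v\in V(T_c)]=\eps\Pr[v\in Q]$ and $|Q|\le q\Opt_b/w_B$, which proves (A2).

At most one edge of $W_c$ contains $v$, and it must pass a fresh coin of probability $\gamma\le20B\eps$. This proves (A3).
\end{proof}

\subsection{One of the Schemes Has Large Value}

\begin{lemma}\label{lem:dichotomy}
In every block, the values of the three schemes satisfy $\val_1+\val_2+\val_3=\Omega(\eps\Opt_b)$.
\end{lemma}
\begin{proof}
Let $w^*$ be the largest weight of an edge in the block. Then $\val_3\ge\eps w^*/8$, so we may assume $w^*\le\Opt_b/1000$. The joint law of $O$ and copy $0$ does not depend on $p$, so we can study Schemes 1 and 2 together.

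Fix an optimal matching $M$ of the block. Let $M'$ consist of its edges that carry neither $O$ nor a label of copy $0$. Chebyshev's inequality for $w(M\cap O)$ gives $\Pr[\est<\Opt_b/16]\le32w^*/\Opt_b\le0.032$. Markov's inequality gives $\Pr[w(M')<\Opt_b/2]\le1/4+o(1)$. So the event
\[
\mathcal A=\{\est\ge\Opt_b/16\ \text{ and }\ w(M')\ge\Opt_b/2\}
\]
has probability at least $0.7$.

Suppose that, with probability at least $0.1$, the event $\mathcal A$ holds and some round of copy $0$ is not live. In that case the outputs weigh at least $\Lambda\Opt_b/16$. Lemma~\ref{lem:s1} then gives $\val_1\ge\Lambda\Opt_b/(160R)=\Omega(\eps\Opt_b)$, and we are done.

Otherwise, fix a round $t$. With probability at least $1/2$, the event $\mathcal A$ holds, round $t$ is live, and Lemma~\ref{lem:explore}(ii)--(iii) hold in all $B$ calls of that round. Condition on $O$, on all labels of copy $0$ and on the coins of its earlier rounds, in such an outcome. Put $s_t=\sum_cw_cm_c^{0,t}$. By (iii),
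\begin{equation}\label{eq:thick}
\sum_cw_c\E|T_c^{0,t}|\ge s_t/8.
\end{equation}

We have $|M'|\le\Opt_b/w_B\le16\,\est/w_B$. As $M'$ is a matching,
\[
\sum_{e\in M'}\sum_{v\in e}y_v\le q|M'|+\sum_v(y_v-1)\le\Phi_t.
\]
So the edges of $M'$ that are not cheap weigh at most $\est/4\le\Opt_b/4$. Delete them, and then apply (i) in each class. What remains is a matching of weight at least $\Opt_b/4-s_t$ whose part in class $c$ belongs to $\cR_c^{0,t}$. Each of its edges lies in $X^0$ with conditional probability at least $1/8$.

Apply Lemma~\ref{lem:cascade}(b) to the part of this matching in $I=X^0\cup X'$. By (ii), the logarithm for class $c$ is at most $71qm_c^{0,t}+3$, and it is zero if $E_c$ is empty. The weights $w_c$ of the nonempty classes sum to at most $2w^*\le\Opt_b$. Therefore the cascade for round $t$ satisfies
\[
91\,\E w(W')\ge\frac18\Big(\frac{\Opt_b}{4}-s_t\Big)
-\frac{10}{\ln q}\big(71qs_t+3\Opt_b\big)
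\ge\frac{\Opt_b}{40}-\frac{800q}{\ln q}\,s_t.
\]
Multiply by $\eps$, noting that $800q\eps/\ln q=8$, and use~\eqref{eq:thick}. Then remove the conditioning and average over $t$. By Lemmas~\ref{lem:s1} and~\ref{lem:s23},
\[
91\,\val_2+64\,\val_1\ge\eps\Opt_b/80.\qedhere
\]
\end{proof}

\section{Putting It All Together}\label{sec:together}

Suppose that every block runs an admissible scheme, with the same $p$ and with independent coins. Labels are independent across edges, so the claims and candidates of different blocks are independent. So far, all candidates lie in the sample $X$ and have already been rejected. We now replace them by future edges.

\paragraph{The Stationary Distribution.}
Let $T$ be the set of all candidates. Call a candidate \emph{clear} if it meets no claim and no candidate of any heavier block, and let $C(T)$ be the set of clear candidates. Let $S$ contain each edge of $C(T)$ independently with probability $1/2$.

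Divide $[1/2,1]$ into $B$ equal consecutive slots. An edge in class $c$ of any block receives the label $\widetilde X$ if it arrives in slot $c$ and passes a coin of probability $2Bp$. Thus $\widetilde X$ has probability $p$, just as $X$ does. From now on, we ignore edges that belong to no block.

Condition on the static labels, the rules, the claims and the \emph{pool} $X\cup\widetilde X$. Then $X$ is a uniformly random subset of the pool. Let $\pi$ be the conditional law of $(X,S)$. The algorithm does not know the pool. It can nevertheless compute ratios of probabilities under $\pi$ for states made of arrived edges, because the factor that depends on the pool cancels.

\begin{algorithm}[H]
\caption{The online phase}\label{alg:online}
\begin{algorithmic}[1]
\State At time $1/2$, draw $S$ given $X$ as above, and set $(I,K)\gets(X,S)$.
\State Give each edge of $X$ an independent uniform update time in the slot of its class.
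\State Let the update time of an edge of $\widetilde X$ be its arrival time.
\For{each edge $e$ of the pool, at its update time}
\If{$e\notin I$}
\State With probability $\min\{1,\pi(I+e,K+e)/\pi(I,K)\}$, add $e$ to $I$ and $K$, and \emph{propose} $e$.
\State If $e$ was proposed and meets no accepted edge, accept it.
\ElsIf{$e\in K$}
\State With probability $\min\{1,\pi(I-e,K-e)/\pi(I,K)\}$, remove $e$ from $I$ and $K$.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

Each edge is updated once, and only its own update changes its status. Hence an edge with $e\notin I$ at its update belongs to $\widetilde X$ and is arriving at that moment. So Algorithm~\ref{alg:online} is online, and it accepts a matching.

\begin{lemma}\label{lem:online}
The expected weight accepted by Algorithm~\ref{alg:online} is at least
\[
\frac15\,\E w(T)-\frac{20\eps}{q}\sum_b\Opt_b.
\]
\end{lemma}
\begin{proof}
Each update satisfies detailed balance with respect to $\pi$. Given the pool, the update times are independent of the initial state. So the state has law $\pi$ before every update and at the end. We bound the weight of the proposals first, and then the losses.

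\emph{Proposals.} Under our conditioning, the probability that $e$ is proposed is
\begin{equation}\label{eq:flow}
\sum_{(I,K):\,e\notin I}\min\{\pi(I,K),\pi(I+e,K+e)\}.
\end{equation}
Let $k_e$ count the candidates in blocks lighter than that of $e$ which meet $e$ and avoid the claims of all blocks heavier than their own.

Consider an outcome $(X,T,S)=(I+e,T,K+e)$ of positive probability, and compare it with $(I,T-e,K)$. The two values of $X$ are equally likely. By (A1), the second candidate set is at least $\sqrt q$ times as likely as the first. Also, $C(T-e)$ contains $C(T)-e$ and at most $k_e$ further edges. So the second outcome is at least $\sqrt q\,2^{-k_e}$ times as likely as the first. The map between outcomes is injective. Hence~\eqref{eq:flow} is at least
\[
\Pr\big[e\in S,\ k_e\le\tfrac12\log_2q\big].
\]

Now remove the conditioning. The event $e\in S$ is determined by the block of $e$, the heavier blocks and one coin. Fix these. For a vertex $v\in e$, let $x_b$ be the probability that block $b$ claims $v$. By (A2) and independence between blocks, the expected contribution of $v$ to $k_e$ is at most
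\[
\sum_b20\eps\,x_b\prod_{b'<b}(1-x_{b'})\le20\eps,
\]
where $b$ and $b'$ range over the blocks lighter than that of $e$. Thus $k_e$ has conditional expectation at most $20q\eps=(\ln q)/5$. By Markov's inequality, $e$ is proposed with probability at least $\frac12\Pr[e\in S]$. The proposals therefore have expected weight at least $\frac14\E w(C(T))$.

\emph{Conflicts between blocks.} Fix a block $b$ with lowest class weight $w_B$. Its claim and its $B$ candidate matchings cover at most $2q^2\Opt_b/w_B$ vertices. By (A2) and independence, each lighter block has in expectation at most $20\eps$ candidates on each of these vertices. The highest class weights of the lighter blocks sum to at most $2w_B/q^3$. Summing over $b$ gives
\[
\E w(C(T))\ge\E w(T)-\frac{80\eps}{q}\sum_b\Opt_b.
\]

\emph{Conflicts within a block.} All proposals remain in the final set $K$, which has the law of $S$. Two edges of $S$ can meet only if they belong to different classes of the same block. The heavier class has the earlier slot. Thus a rejected proposal meets an edge of $K$ from a heavier class of its own block. By (A3), the expected weight rejected in a block is at most
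\[
\sum_{c'<c}w_c\cdot q\,\E|T_{c'}|\cdot20B\eps
\le40qB\eps\,2^{-D}\sum_{c'}w_{c'}\E|T_{c'}|
\le\frac1B\sum_{c'}w_{c'}\E|T_{c'}|.
\]
Here we used $q\eps\le B/100$ and $2^D\ge B^3$. Combining the three estimates proves the lemma, since $1/4-1/B\ge1/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose one of the three schemes uniformly at random, use it in every block, and run Algorithm~\ref{alg:online}. The schemes are admissible by Lemmas~\ref{lem:s1} and~\ref{lem:s23}. By Lemmas~\ref{lem:dichotomy} and~\ref{lem:online}, the expected accepted weight is at least
\[
\big(\Omega(\eps)-20\eps/q\big)\sum_b\Opt_b=\Omega(\eps)\sum_b\Opt_b.
\]
By~\eqref{eq:blocks}, the competitive ratio is $O(D/\eps)=O(q\log\log q/\log q)$.

If the weights lie in $\{0,1\}$, choose $z=D$. Then all edges of weight one form class $1$ of block $0$, so $\sum_b\Opt_b=\Opt$. The ratio is $O(1/\eps)=O(q/\log q)$.
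\end{proof}

\section{Conclusion}

The linear dependence on $q$ in the hypergraph secretary problem is a limit of LP relaxations and of efficient computation, but not of online decision-making. With unlimited computation, an algorithm that starts with no knowledge of the hypergraph achieves ratio $o(q)$.

Two questions are left open here. The first is the exact order of the ratio. Our factor $\log\log q$ comes only from separating the weight classes, and we have not proved a matching lower bound. The second is whether the intersection of $q$ arbitrary matroids admits a sublinear ratio. Our proof does not cover that case, because Lemma~\ref{lem:count} and the packing rule both rely on splitting a vertex set into random regions.

\begin{thebibliography}{99}\small

\bibitem{Abdi} H.~Abdi, K.~Banihashem, M.~Hajiaghayi, Z.~Huang, D.~Mittal and S.~Singla. As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869, 2026.

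\bibitem{AA} N.~Alon and R.~Alweiss. On the product dimension of clique factors. \emph{European J. Combin.} 86, 2020.

\bibitem{AYZ} N.~Alon, R.~Yuster and U.~Zwick. Color-coding. \emph{J. ACM} 42, 1995.

\bibitem{ANN} M.~R.~Aminian, R.~Niazadeh and P.~Nuti. Stationary online contention resolution schemes: Theory and applications to Bayesian online resource allocation. Preprint, 2026.

\bibitem{BIK} M.~Babaioff, N.~Immorlica and R.~Kleinberg. Matroids, secretary problems, and online mechanisms. \emph{SODA}, 2007.

\bibitem{Bol} B.~Bollob\'as. On generalized graphs. \emph{Acta Math. Acad. Sci. Hungar.} 16, 1965.

\bibitem{CL} Y.~H.~Chan and L.~C.~Lau. On linear and semidefinite programming relaxations for hypergraph matching. \emph{Math. Program.} 135, 2012.

\bibitem{CCFPW} J.~Correa, A.~Cristi, A.~Fielbaum, T.~Pollner and S.~M.~Weinberg. Optimal item pricing in online combinatorial auctions. \emph{IPCO}, 2022.

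\bibitem{DPPP} P.~D\"utting, R.~Paes Leme, M.~P\'al and N.~Patel. Graphic matroid secretary without the graph. arXiv:2608.11413, 2026.

\bibitem{EFGT} T.~Ezra, M.~Feldman, N.~Gravin and Z.~G.~Tang. Secretary matching with general arrivals. arXiv:2011.01559, 2020.

\bibitem{FPT} D.~Fotakis, C.~Platanos and T.~Tolias. A nearly tight lower bound for matroid intersection prophet inequalities. arXiv:2609.20696, 2026.

\bibitem{GK} N.~Garg and J.~K\"onemann. Faster and simpler algorithms for multicommodity flow and other fractional packing problems. \emph{SIAM J. Comput.} 37, 2007.

\bibitem{GS} G.~Guruganesh and S.~Singla. Online matroid intersection: Beating half for random arrival. \emph{IPCO}, 2017.

\bibitem{Huang} Z.~Huang. Settling the matroid secretary problem. arXiv:2609.30421, 2026.

\bibitem{KRTV} T.~Kesselheim, K.~Radke, A.~T\"onnis and B.~V\"ocking. An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions. \emph{ESA}, 2013.

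\bibitem{KW} R.~Kleinberg and S.~M.~Weinberg. Matroid prophet inequalities. \emph{STOC}, 2012.

\bibitem{KP} N.~Korula and M.~P\'al. Algorithms for secretary problems on graphs and hypergraphs. \emph{ICALP}, 2009.

\bibitem{LST} E.~Lee, O.~Svensson and T.~Thiery. Asymptotically optimal hardness for $k$-set packing and $k$-matroid intersection. \emph{STOC}, 2025.

\bibitem{MNV} C.~MacRury, P.~Nuti and J.~Vondr\'ak. Prophet inequalities and online contention resolution for matchoids. arXiv:2609.20939, 2026.

\bibitem{MSV} J.~Marinkovic, J.~A.~Soto and V.~Verdugo. Online combinatorial assignment in independence systems. arXiv:2311.00890, 2023.

\bibitem{MT} F.~McSherry and K.~Talwar. Mechanism design via differential privacy. \emph{FOCS}, 2007.

\bibitem{Rub} A.~Rubinstein. Beyond matroids: Secretary problem and prophet inequality with general constraints. \emph{STOC}, 2016.

\bibitem{SVW} R.~R.~Saxena, S.~Velusamy and S.~M.~Weinberg. An improved lower bound for matroid intersection prophet inequalities. arXiv:2209.05614, 2022.

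\bibitem{Singla} S.~Singla. The matroid secretary conjecture is true. arXiv:2609.14555, 2026.

\bibitem{TU} T.~Tr\"obst and R.~Udwani. Almost tight bounds for online hypergraph matching. arXiv:2402.08775, 2024.

\end{thebibliography}

\end{document}
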